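# How Many Bits of Cooperation Does Reliability Require?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noorzad, Effros, and Langberg showed that the maximal- and average-error capacity regions of a multiple access channel coincide when a facilitator that knows both messages has a link of positive rate to each encoder. For finite alphabets, we determine exactly how far this condition can be weakened. The regions coincide for every channel if and only if the total number of bits sent by the facilitator tends to infinity, however slowly. Sending $b$ bits to just one encoder brings the maximal-error region within $O(2^{-b})$ of the average-error region, and this order is optimal. No fixed number of bits gives equality in general, even if both links are used. This failure occurs on a nonempty open set of channels.

## I. Introduction

A code for a multiple access channel (MAC) may be required to work for most message pairs or for all of them. Dueck [2] showed that the second requirement can cost rate. Noorzad, Effros, and Langberg [1] showed that a cooperation facilitator (CF) removes this cost. Their main theorem [1, Theorem 3] says that if the CF knows both messages and both of its output links have positive capacity, then the maximal- and average-error capacity regions are equal. Their construction adapts an argument of Willems [7] and adds about $\log n$ bits to each link at blocklength $n$.

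Later work asked what a bounded number of bits can do. Langberg and Effros [3] found a network in which one bit enlarges the maximal-error region. Noorzad, Langberg, and Effros [4] showed that six bits on each CF output link increase the maximal-error sum-capacity of Dueck's MAC. They also showed that a sublinear number of bits never increases the average-error sum-capacity. Kosut, Effros, and Langberg [5] studied second-order gains under average error, with a CF that picks the best of several codeword pairs. In a different model, Cai [6] showed that a private random key of negligible rate at one encoder closes the gap between the two regions.

These results leave open whether a bounded number of bits gives equality of the regions for every MAC, and how fast the gap closes. We answer the first question negatively. For the second, we find the optimal order when the CF uses one output link, and bound it within a factor of two in the number of bits when it uses both.

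Section II gives the model, Section III the results, and Section IV the proofs.

## II. Model

A MAC $W(y|x_1,x_2)$ is memoryless with finite alphabets. Logarithms are natural. Put $A=|\mathcal X_1||\mathcal X_2|$ and $L=\log A$.

As in [1, Theorem 3], the CF knows both messages, so one round of cooperation suffices. A code consists of maps
$$\psi_i:[M_1]\times[M_2]\to[K_i],\qquad f_i:[M_i]\times[K_i]\to\mathcal X_i^n\qquad(i=1,2)$$
and a decoder $g:\mathcal Y^n\to[M_1]\times[M_2]$. Encoder $i$ transmits $f_i(m_i,\psi_i(m_1,m_2))$. We call the value of $(\psi_1,\psi_2)$ the *option* used by the message pair. There are $K=K_1K_2$ options.

The sizes $K_i$ may depend on $n$. Let $\mathscr C_{\max}(K_1,K_2)$ and $\mathscr C_{\rm avg}(K_1,K_2)$ be the closures of the sets of rate pairs achievable with vanishing maximal and average error. The regions of [1] correspond to $K_i=\lfloor e^{nC^i_{\rm out}}\rfloor$.

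Write $R_3=R_1+R_2$ and
$$I_1^U=I(X_1;Y|X_2,U),\quad I_2^U=I(X_2;Y|X_1,U),\quad I_3^U=I(X_1,X_2;Y|U).$$
The classical region $\mathscr C_0=\mathscr C_{\rm avg}(1,1)$ consists of the pairs with $R_s\le I_s^U$, $s=1,2,3$, for some finite $U$ given which the inputs are independent [15]. For constant $K_1,K_2$, the *gap* $\Delta(K_1,K_2)$ is the least $\delta\ge0$ such that
$$\big((R_1-\delta)^+,(R_2-\delta)^+\big)\in\mathscr C_{\max}(K_1,K_2)\quad\text{for all }(R_1,R_2)\in\mathscr C_0 .$$

## III. Results

### A. The Average- and Maximal-Error Capacity Regions

**Theorem 1.** *Let $K_1(n),K_2(n)$ be nondecreasing, and suppose each $\frac1n\log K_i(n)$ has a finite limit. Then*
$$\mathscr C_{\max}(K_1,K_2)=\mathscr C_{\rm avg}(K_1,K_2)\ \text{ for every MAC}$$
*if and only if $K_1(n)K_2(n)\to\infty$. If both limits are zero, then $\mathscr C_{\rm avg}(K_1,K_2)=\mathscr C_0$.*

For finite alphabets, [1, Theorem 3] is the case in which both limits are positive. Theorem 1 allows one link to be absent and the other to grow arbitrarily slowly. It rests on the next two theorems.

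### B. A Bounded Number of Bits

**Theorem 2.** *For every MAC and every $K\ge1$, we have $\Delta(K,1)\le c/K$, where $c$ depends only on $A$.*

In the proof, encoder 1 has two packs of codewords for each message. Within a pack, the fluctuations of the information available to user 2 cancel. A message pair that is atypical for one pack gets decoding priority when it uses the other. Priority for rare messages is familiar from joint source-channel coding [14].

For the converse, define the *switch MAC*. Its inputs are $x_i=(s_i,t_i)\in\{\pm1\}\times\{0,1\}$, and its output is
$$y=\begin{cases}(s_1,s_2,t_1)&\text{if }s_1=s_2,\\ (s_1,s_2,t_2)&\text{if }s_1\ne s_2.\end{cases}$$
Uniform inputs give a uniform output, so its average-error sum-capacity is $\log 8$.

**Theorem 3.** *For constant $K_1,K_2$ and $K=K_1K_2$, the maximal-error sum-capacity of the switch MAC is at most*

*(a) $\log8-2^{-15}/K$, if $K_2=1$;*

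*(b) $\log 8-c'/K^2$ in general, where $c'>0$ is an absolute constant.*

Thus $\Delta(2^b,1)=\Theta(2^{-b})$ for this channel. Reaching gap $\delta$ over one link takes $\log_2(1/\delta)+O(1)$ bits. Any division between two links takes at least $\frac12\log_2(1/\delta)-O(1)$ bits in total.

### C. An Open Set of Channels

The switch MAC is deterministic and highly symmetric, but the obstruction needs neither property.

**Theorem 4.** *Among MACs with binary inputs and six outputs, there is a nonempty open set on which $\mathscr C_0\not\subseteq\mathscr C_{\max}(K_1,K_2)$ for all constant $K_1,K_2$.*

In Theorems 3 and 4, correlation of one sign between the codewords violates one rate constraint, and correlation of the other sign violates another. We show that too many message pairs have the wrong correlation under every option. For two links, the tool is the following lemma.

Let $\|\cdot\|_1$ be the nuclear norm. Call a random vector $x\in\mathbb R^n$ *$(\alpha,\rho)$-isotropic* if $\|\mathbb E xx^T-\alpha I\|_1\le\rho n$.

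**Lemma 5.** *Let $P=P_1\times P_2$ be a law on a finite set $\Omega_1\times\Omega_2$. For $j\in[K]$, let $x^j:\Omega_1\to[-2,2]^n$ and $y^j:\Omega_2\to[-2,2]^n$, and put $z_j=\langle x^j,y^j\rangle/n$. Fix $\alpha,\alpha',\epsilon_0>0$, and put $\rho=\min\{\alpha,\alpha'\}/10$ and $\gamma=\alpha\alpha'/16$.*

*Suppose each $x^j$ is $(\alpha,\rho)$-isotropic under every law $\nu$ with $D(\nu\|P_1)\le\epsilon_0n$, and likewise each $y^j$ with $\alpha'$ and $P_2$. Let $0<\theta\le\epsilon_0/(32K)$ and $z_0\in\mathbb R$. If $n$ is large in terms of $K,\theta,\gamma$, there is a law $\mu$ with*
$$\mu\big(|z_j-z_0|\ge\gamma\theta\ \text{for all }j\big)\ge\tfrac12,\qquad D(\mu\|P)\le n\theta\sum_j|\mathbb E_\mu z_j-\mathbb E_Pz_j| .$$

The proof applies the sign argument of Bang's plank theorem [8] to a log-moment generating function. Anti-concentration of a single inner product is studied in [9], [10].

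## IV. Proofs

### A. Preliminaries

For product laws $P_1,P_2$ on $\mathcal X_1^n,\mathcal X_2^n$, let $Q_1(y|x_2)$, $Q_2(y|x_1)$, and $Q_3(y)$ be the averages of $W^n(y|x_1,x_2)$ over $x_1$, over $x_2$, and over both. Put
$$\imath_s=\log(W^n/Q_s),\qquad D_s(x_1,x_2)=D\big(W^n(\cdot|x_1,x_2)\,\|\,Q_s\big),\qquad I_s=\mathbb ED_s/n,$$
with $\imath_s=-\infty$ where $W^n=0$. Each $D_s$ is a sum of single-letter terms. Our letter distributions always come from a fixed finite list. So by Chebyshev's inequality, uniformly over transmitted pairs in the support,
$$|\imath_s-D_s|\le n^{2/3}\quad\text{with probability }1-o(1).\tag{1}$$

We use four known facts.

*Change of measure.* For any event $E$,
$$\mu(E)\log(1/P(E))\le D(\mu\|P)+\log2.\tag{2}$$

*Marton's inequality [12].* If $Q'$ is a product law on $n$ coordinates and $D(Q\|Q')\le\epsilon n$, some coupling has expected Hamming distance at most $n\sqrt{\epsilon/2}$. Obtain $u,u'$ from the two strings by applying a function with values in $[-B,B]$ to each coordinate. Since $\|uu^T-u'u'^T\|_1\le(\|u\|+\|u'\|)\|u-u'\|$,
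$$\|\mathbb Euu^T-\mathbb Eu'u'^T\|_1\le4B^2\epsilon^{1/4}n,\qquad\sum_t|\mathbb Eu_t-\mathbb Eu'_t|\le2B\sqrt\epsilon\,n.\tag{3}$$

*The Carlen–Lieb–Loss inequality [11].* For a uniform permutation $\pi$ of $[k]$ and functions $F_j\ge0$,
$$\mathbb E\prod_{j=1}^kF_j(\pi(j))\le\prod_{j=1}^k\big(\mathbb EF_j(\pi(j))^2\big)^{1/2}.\tag{4}$$

*Dueck's wringing lemma [13] (see also [4]).* If $I(X_1^n;X_2^n)\le\epsilon n$, there is $T\subseteq[n]$ with $|T|\le\sqrt\epsilon\,n$ such that $I(X_{1t};X_{2t}|X_1^T,X_2^T)\le\sqrt\epsilon$ for all $t$.

The last fact has the following standard consequence.

**Lemma 6.** *Take codes whose rates tend to $(R_1,R_2)$, and let $P$ be uniform on the message pairs. Draw $(m_1,m_2)$ from a law $\mu$ supported on pairs that use a single option. Suppose $D(\mu\|P)\le\epsilon n$ and the $\mu$-average error tends to zero. Let $(X_1,X_2,Y)$ be the channel letters at a uniformly random time.*

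*Then $I(m_1,m_2;Y^n)\ge n(R_3-\epsilon-o(1))$, and there is a finite $U$ with $U-(X_1,X_2)-Y$ such that*
$$I(X_1;X_2|U)\le\sqrt\epsilon,\qquad R_s\le I_s^U+\epsilon+L\sqrt\epsilon+o(1)\quad(s=1,2,3).$$

*Proof.* The entropies $H(m_1|m_2)$, $H(m_2|m_1)$, and $H(m_1,m_2)$ are within $\epsilon n$ of their values under $P$. By Fano's inequality, $I(m_1;Y^n|m_2)$, $I(m_2;Y^n|m_1)$, and $I(m_1,m_2;Y^n)$ are at least $n(R_s-\epsilon-o(1))$ for $s=1,2,3$, respectively.

The option is fixed, so $I(X_1^n;X_2^n)\le I(m_1;m_2)\le\epsilon n$. Take $T$ from the wringing lemma, and let $U$ consist of $(X_1^T,X_2^T)$ and the random time. Conditioning on $(X_1^T,X_2^T)$ lowers each of the three informations by at most $|T|L$. By memorylessness, the conditioned informations are at most $nI_s^U$. ∎

### B. Theorem 2 (Achievability over one link)

Since $\Delta(1,1)\le L$, assume $K\ge2$. Put $k=\lfloor K/2\rfloor$ and $\delta=c_0/k$, where $c_0$ is chosen at the end. Fix $(R_1,R_2)\in\mathscr C_0$. If some $R_i\le\delta$, a point-to-point code suffices. So assume both rates exceed $\delta$, and put $M_i=\lfloor e^{n(R_i-\delta)}\rfloor$. Note that $M_1M_2\le e^{nL}$.

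Since $R_1>0$, encoder 1 can report the option with vanishing error in $\lceil\sqrt n\rceil$ extra channel uses. We therefore let the decoder know it.

**Input distributions.** Take $(U,X_1,X_2)$ witnessing $(R_1,R_2)\in\mathscr C_0$. Given $U$, let $U'$ be a list of $k$ independent samples from $P_{X_1|U}$. Realize $X_1$ as a uniformly chosen entry, with $X_2$ drawn independently from $P_{X_2|U}$. Bounding divergence by $\chi^2$ gives $I(U';X_1|U)\le|\mathcal X_1|/k$. Adding $U'$ to the conditioning leaves $I_2^U$ unchanged, and lowers $I_1^U$ and $I_3^U$ by at most this amount.

Time-sharing over $(U,U')$ thus gives product laws $P_i=\prod_tP_{it}$ such that every $P_{1t}$ is a type with denominator $k$, and
$$I_s\ge R_s-A/k-o(1).\tag{5}$$

Put
$$Z_s=D_s/n-I_s,\qquad V=2\max_s|Z_s|,\qquad\varphi(v)=\min\{v,v^2\}.$$
The $t$th term $d$ of $D_s$ lies between $0$ and $-\log(P_{1t}(x_{1t})P_{2t}(x_{2t}))$. Hence $\mathbb Ee^d\le A$ and $\mathbb Ee^{|d-\mathbb Ed|}\le A^2$. Bernstein's inequality gives $\beta>0$, depending only on $A$, with $\Pr(\varphi(V)\ge w)\le6e^{-4\beta nw}$ under $P_1\times P_2$. Therefore $\mathbb Ee^{2\beta n\varphi(V)}\le7$.

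Call $x_2$ *regular* if, for $X\sim P_1$,
$$\mathbb Ee^{2\beta n\varphi(V(X,x_2))}\le n\qquad\text{and}\qquad\mathbb EZ_2(X,x_2)\ge-n^{-1/3}.$$
By Markov's and Chebyshev's inequalities, a word drawn from $P_2$ is regular with probability $1-o(1)$.

**Codebooks.** A *pack* is a random list of words $X^1,\dots,X^k$. Independently for each $t$, the letters $(X_t^1,\dots,X_t^k)$ are a uniformly random arrangement of type $P_{1t}$. Each word has law $P_1$. For every realization and every regular $x_2$,
$$\sum_jZ_2(X^j,x_2)=k\,\mathbb EZ_2(X,x_2)\ge-kn^{-1/3}.\tag{6}$$
Applying (4) one coordinate at a time gives, for all $F_j\ge0$,
$$\mathbb E\prod_jF_j(X^j)\le\prod_j\big(\mathbb EF_j(X)^2\big)^{1/2}.\tag{7}$$
Define the *atypicality* of a pack against $x_2$ by $h=\beta\sum_j\varphi(V(X^j,x_2))$. By (7),
$$\mathbb Ee^{nh}\le n^{k/2}\quad\text{for regular }x_2.\tag{8}$$

Give each $m_1$ two packs and each $m_2$ a word $x_2(m_2)\sim P_2$, all independently. Under option $o=(\ell,j)\in[2]\times[k]$, encoder 1 sends word $j$ of pack $\ell$.

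**Decoder.** Given $o$ and the output, define
$$T(m_1,m_2)=\tfrac1n\min\{\imath_1-\log M_1,\ \imath_3-\log M_1M_2\}+h',\qquad T'(m_1,m_2)=\tfrac1n(\imath_2-\log M_2).$$
Here the densities use the codewords of $(m_1,m_2)$ under $o$, and $h'$ is the atypicality of the *other* pack of $m_1$ against $x_2(m_2)$. Set $T=-\infty$ if $x_2(m_2)$ is not regular. The decoder takes $\hat m_1$ from a pair maximizing $T$, and then takes $\hat m_2$ maximizing $T'(\hat m_1,\cdot)$.

**Competing scores.** Fix $o$, $m_2$, and a test word $x$ in the support of $P_1$. Let $Y^n$ be the output for $(x,x_2(m_2))$. Let $N$ be the maximum of the following two families:

- the scores $T(m_1',m_2')$ of all message pairs;
- the numbers $\frac1n(\imath_2(x,x_2(m_2'),Y^n)-\log M_2)$ for $m_2'\ne m_2$.

For a fixed code, let $u_{o,m_2}(x)$ be the least $u\ge0$ with $\Pr(N>u)\le1/n$. Define $u^{m_1}_{o,m_2}(x)$ in the same way, omitting the pairs with $m_1'=m_1$. This function is at most $u_{o,m_2}$ and does not depend on the packs of $m_1$. If $(m_1,m_2)$ is sent using word $x$, then, except with probability $1/n$, decoding is correct whenever both of its scores exceed $u^{m_1}_{o,m_2}(x)$.

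Now average over the code and $Y^n$, with $x$ fixed. Each likelihood ratio has mean one over the competing words that its denominator averages. Also, the two packs of a message are independent. Use $\imath_1$ for pairs with $m_2'=m_2$ and $\imath_3$ for the other pairs. By (8), each of these groups contributes at most $n^{k/2}$ to $\mathbb Ee^{nN}$. The second family contributes at most $1$.

Two applications of Markov's inequality give $\Pr(u_{o,m_2}(x)>u)\le3n^{k/2+1}e^{-nu}$. Hence
$$\mathbb Ee^{nu_{o,m_2}(x)/2}\le4n^{k/2+1}.$$
Keep $m_2$ if $x_2(m_2)$ is regular and
$$\mathbb E_{X\sim P_1}e^{nu_{o,m_2}(X)/2}\le n^{k+2}\quad\text{for all }o.\tag{9}$$
Each $m_2$ is kept with probability $1-o(1)$.

Fix $m_1,m_2,\ell$, and condition on the whole code except the packs of $m_1$. If $m_2$ is kept, then $x_2(m_2)$ is regular and (9) holds for the functions $u^{m_1}_{o,m_2}$. These two properties are determined by the conditioning. When they hold, put $u_j=u^{m_1}_{(\ell,j),m_2}(X^j)$, where $X^j$ is word $j$ of pack $\ell$. By (7) and (8), both $\exp(\frac n4\sum_ju_j)$ and $e^{nh}$ have conditional mean polynomial in $n$.

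Apply Markov's inequality and a union bound over the at most $2e^{nL}$ triples. We obtain a code in which at least half of the $m_2$ are kept and, for every $m_1$, every kept $m_2$, and both packs,
$$\sum_ju_j\le4(L+1),\qquad h\le L+1.\tag{10}$$

**The facilitator.** Given $m_1$ and a kept $m_2$, choose the pack with the smaller atypicality $h$, so that $h'\ge h$. Let $Z_{2,j}$ and $V_j$ be the values for its $j$th word. We have $Z_s\ge Z_2-V$ for all $s$. So by (1) and (5), if word $j$ is sent, then with probability $1-o(1)$ both scores of the true pair are at least $r_j-o(1)$, where
$$r_j=\delta-A/k+Z_{2,j}-(V_j-h)^+.$$

If $h=0$, all $V_j$ vanish. Otherwise, use $(v-h)^+\le v^2/(4h)$ for $v\le1$ and $(v-h)^+\le v$ for $v>1$. This gives
$$\sum_j(V_j-h)^+\le\Big(\frac1{4h}+1\Big)\frac h\beta\le\frac{L+2}\beta.$$
Take $c_0=A+(L+2)/\beta+4(L+1)+1$. Then (6) and (10) give $\sum_j(r_j-u_j)\ge1-o(1)$.

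The CF selects a $j$ with $r_j-u_j\ge1/(2k)$. The error probability is then $o(1)$, uniformly over the retained message pairs. Since $k\ge K/3$, the theorem holds with $c=3c_0$. ∎

### C. Lemma 5 (Avoiding several correlations at once)

**Product laws.** Let $x,y$ be independent and isotropic with the stated parameters. Since $\|\mathbb Ex\|^2$ is at most the top eigenvalue of $\mathbb Exx^T$,
$$\|\mathbb Ex\|^2\le\alpha+\rho n.\tag{11}$$
For $n\ge20$, the matrices $B=\operatorname{Cov}(x)/\alpha$ and $C=\operatorname{Cov}(y)/\alpha'$ are therefore within $n/4$ of $I$ in nuclear norm. Obtain $B',C'$ by capping their eigenvalues at $1$. Then
$$\operatorname{tr}BC\ge\operatorname{tr}B'C'\ge\operatorname{tr}B'+\operatorname{tr}C'-n\ge n/2.$$
Hence $\operatorname{Var}\langle x,y\rangle\ge\operatorname{tr}(\operatorname{Cov}(x)\operatorname{Cov}(y))\ge8\gamma n$.

**Tilted laws.** For $\lambda\in[-\theta,\theta]^K$, let
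$$\Lambda(\lambda)=\log\mathbb E_P\exp\Big(n\sum_j\lambda_j(z_j-z_0)\Big),$$
and let $\mu_\lambda$ be the corresponding tilted law. By Jensen's inequality,
$$D(\mu_\lambda\|P)\le n\sum_j\lambda_j(\mathbb E_{\mu_\lambda}z_j-\mathbb E_Pz_j)\le8K\theta n.\tag{12}$$

We write $\mu_\lambda$ as a mixture of product laws by Gaussian (Hubbard–Stratonovich) decoupling. Draw $\omega\sim\mu_\lambda$ and observe
$$G^j=\sqrt{|\lambda_j|}\,\big(x^j+\operatorname{sgn}(\lambda_j)y^j\big)+N^j,\qquad j\in[K],$$
with independent standard Gaussian vectors $N^j$. The only term in the log-likelihood that couples the two coordinates of $\omega$ is $-\sum_j\lambda_j\langle x^j,y^j\rangle$. It cancels the tilt, so the posterior $\nu_G$ is a product law.

The Gaussian channel bound gives $I(G;\omega)\le8K\theta n$. Thus
$$\mathbb ED(\nu_G\|P)=D(\mu_\lambda\|P)+I(G;\omega)\le\epsilon_0n/2.$$
With probability at least $1/2$, both factors of $\nu_G$ therefore satisfy the divergence hypothesis. By the law of total variance,
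$$\partial_j^2\Lambda(\lambda)=\operatorname{Var}_{\mu_\lambda}(nz_j)\ge4\gamma n\quad\text{throughout the cube}.$$

**Choice of signs.** Let $\lambda=\theta\sigma$ maximize $\Lambda$ over $\sigma\in\{\pm1\}^K$, and put $\mu=\mu_\lambda$. Fix $j$. Obtain $\lambda'$ by negating coordinate $j$, and $\lambda^0$ by setting it to zero. Then
$$\Lambda(\lambda)\ge\tfrac12\big(\Lambda(\lambda)+\Lambda(\lambda')\big)\ge\Lambda(\lambda^0)+2\gamma\theta^2n.$$
By Markov's inequality,
$$\mu\big(\sigma_j(z_j-z_0)\le\gamma\theta\big)\le e^{\gamma\theta^2n+\Lambda(\lambda^0)-\Lambda(\lambda)}\le e^{-\gamma\theta^2n}.$$
A union bound and (12) complete the proof. ∎

### D. Theorem 3 (Converse for the switch MAC)

The channel is deterministic, so a code with maximal error below one maps message pairs injectively to outputs. Define $z_0\in\mathbb R$ and $\delta\ge0$ by
$$M_1=2^{n(3+z_0)/2}e^{-n\delta},\qquad M_2=2^{n(3-z_0)/2}e^{-n\delta}.$$
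The sum rate is $\log8-2\delta$.

**Counting.** Fix $m_2$ and an option. The output is then determined by the sign string $s_1$ and by the bits $t_1$ at positions where $s_1$ agrees with $s_2$. So at most $2^{n(3+z_0-\eta)/2}$ outputs have $\langle s_1,s_2\rangle/n\le z_0-\eta$. The symmetric bound holds with the users exchanged. Hence the fraction of pairs sent with $|\langle s_1,s_2\rangle/n-z_0|\ge\eta$ is at most $2Ke^{n(\delta-\eta/3)}$.

Fix $\epsilon>0$. Call a string *heavy* for user 1 and option $j$ if it is the sign string, under option $j$, of at least a fraction $e^{n\epsilon}2^{-n}$ of the messages $m_1$. There are at most $e^{-n\epsilon}2^n$ heavy strings, and each occurs as $s_1$ in at most $4^n$ outputs. So at most a fraction $e^{n(2\delta-\epsilon)}$ of the pairs use option $j$ with a heavy $s_1$. The same holds for user 2.

Let $\Omega_i=[M_i]\times\{\pm1\}^n$, a message together with a spare string, and let $P$ be uniform on $\Omega_1\times\Omega_2$. Let $x^j$ be the sign string of $m_1$ under option $j$, replaced by the spare string if it is heavy. Define $y^j$ likewise for user 2. Then
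$$P(x^j=s),\ P(y^j=s)\le2e^{n\epsilon}2^{-n}\quad\text{for all }s.\tag{13}$$

Put $z_j=\langle x^j,y^j\rangle/n$ and $E=\{|z_j-z_0|\ge\eta\text{ for all }j\}$. Considering the option actually used gives
$$P(E)\le2K\big(e^{n(2\delta-\epsilon)}+e^{n(\delta-\eta/3)}\big).$$
By (2), if some law $\mu$ has $\mu(E)\ge1/2$ and $D(\mu\|P)\le dn$, then
$$2\delta\ge\min\{\epsilon,\eta/3\}-2d-o(1).\tag{14}$$

**Part (a).** Now all $y^j$ equal one string $y$. Put $\lambda=1/(256K)$, $\epsilon=\lambda/64$, and $\eta=\lambda/10$.

We first find a direction correlated with every $x^j$. Let $c_t=(x_t^1,\dots,x_t^K)^T$ and $\Sigma=\frac1n\sum_tc_tc_t^T$, with pseudoinverse $\Sigma^+$. The average of $c_t^T\Sigma^+c_t$ is $\operatorname{rank}\Sigma$, so some $t_0$ has $c_{t_0}^T\Sigma^+c_{t_0}\le K$. The numbers $w_t=c_t^T\Sigma^+c_{t_0}$ satisfy
$$\tfrac1n\sum_tw_tc_t=c_{t_0}\in\{\pm1\}^K,\qquad\|w\|^2\le Kn.$$
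Put $v_t=w_t\mathbf 1\{|w_t|\le8K\}$. Since $\sum_t|w_t-v_t|\le n/8$, we get
$$|\langle x^j,v\rangle|\ge7n/8\quad\text{for every }j.$$

Let $b_t=\mathbb E_P[y_t|y_1,\dots,y_{t-1}]$, and define $\mu$ by the density
$$\frac{d\mu}{dP}=\prod_t\big(1+\lambda v_t(y_t-b_t)\big).$$
The factors are positive, and $v$ depends only on $\Omega_1$. Under $\mu$, given the $\Omega_1$-coordinate and the past of $y$, the mean of $y_t$ is $b_t+\lambda v_t(1-b_t^2)$. The chain rule and the $\chi^2$ bound give
$$D(\mu\|P)\le\lambda^2Kn=\epsilon n/4.$$

Next we control $b$. We have $\frac12(\sqrt{1+b_t}+\sqrt{1-b_t})\le e^{-b_t^2/8}$. So successive conditioning gives
$$\mathbb E_P\big[(2^nP(y))^{-1/2}e^{\|b\|^2/8}\big]\le1.$$
By (13), $P(\|b\|^2>16\epsilon n)\le2e^{-n\epsilon}$. Given $y$ with $\|b\|^2\le16\epsilon n$, (13) and Hoeffding's inequality give $P(|\langle x^j,b\rangle|>8\epsilon n\mid y)\le4e^{-n\epsilon}$. Therefore the event
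$$F=\big\{\|b\|^2\le16\epsilon n,\ \ |\langle x^j,b\rangle|\le\lambda n/8\text{ for all }j\big\}$$
has $P(F^c)\le(4K+2)e^{-n\epsilon}$. By (2), $\mu(F)\ge3/4-o(1)$.

By martingale concentration, with $\mu$-probability $1-o(1)$,
$$nz_j=\langle x^j,b\rangle+\lambda\langle x^j,v\rangle-\lambda\sum_tx_t^jv_tb_t^2+o(n)\quad\text{for all }j.$$
On $F$, the last sum has magnitude at most $\|v\|\|b\|\le4n\sqrt{K\epsilon}=n/32$. So with $\mu$-probability at least $1/2$, every $|z_j|$ is at least $\lambda/2$.

If $|z_0|\le\lambda/4$, this gives $\mu(E)\ge1/2$. If $|z_0|>\lambda/4$, use $\mu=P$ instead. The same expansion without the tilt shows that all $|z_j|\le\lambda/8+o(1)$ with probability $1-o(1)$, so again $\mu(E)\ge1/2$. In both cases (14) gives
$$2\delta\ge\epsilon/2-o(1)=2^{-15}/K-o(1).$$

**Part (b).** Put $\epsilon=\theta=c_1/K^2$. If $D(\nu\|P_1)\le\epsilon_0n$, then by (13) the law of $x^j$ under $\nu$ has divergence at most $(\epsilon_0+\epsilon)n+\log2$ from the uniform law. The same holds for $y^j$. By (3), Lemma 5 applies with $\alpha=\alpha'=1$, a small absolute $\epsilon_0$, and any $c_1\le\epsilon_0/32$. It gives $\mu$ with $\mu(E)\ge1/2$ for $\eta=\theta/16$.

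Let $d=D(\mu\|P)/n$. Under either $\mu$ or $P$, the pair $(x^j,y^j)$ has divergence at most $n(d+3\theta)$ from the uniform law, for large $n$. Under the uniform law, $nz_j$ is a sum of independent signs. The Donsker–Varadhan inequality therefore bounds both $|\mathbb E_\mu z_j|$ and $|\mathbb E_Pz_j|$ by $\sqrt{2(d+3\theta)}$. Lemma 5 now gives
$$d\le2K\theta\sqrt{2(d+3\theta)},\qquad\text{that is,}\qquad(d/\theta)^2\le8c_1(d/\theta+3).$$
For a small absolute $c_1$, this forces $d\le\theta/200$. Then (14) gives $2\delta\ge\theta/100-o(1)$. ∎

### E. Theorem 1 (Equality of the two regions)

If $K_1K_2$ is bounded, both sequences are eventually constant. Theorem 3 then shows that the regions differ for the switch MAC.

Suppose both limits are zero, and take codes with average error $\epsilon_n\to0$. Some option is used by at least a fraction $1/(2K)$ of the pairs and has conditional error at most $2\epsilon_n$. The uniform law on these pairs satisfies Lemma 6 for every $\epsilon>0$. Replace the conditional input laws given $U$ by the products of their marginals, and let $\epsilon\to0$. Pinsker's inequality and uniform continuity of mutual information give $\mathscr C_{\rm avg}\subseteq\mathscr C_0$. The reverse inclusion is immediate. If in addition some $K_i(n)\to\infty$, Theorem 2 gives $\mathscr C_0\subseteq\mathscr C_{\max}$, so the regions are equal.

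Finally, suppose that one limit, say the first, is positive. We use a one-sided form of the binning in [1], [7]. Fix $\tau\in(0,1)$, and take a code of length $n'=\lfloor(1-\tau)n\rfloor$ with average error $\epsilon_n\to0$. Keep the messages $m_2$ whose average error is at most $2\epsilon_n$; these are at least half. For each of them, at least half of the $m_1$ are *good*, meaning that the pair has error at most $4\epsilon_n$.

Split $[M_1]$ randomly into bins of size $\ell=\lceil\log_2M_1M_2\rceil+1=O(n)$, discarding any remainder. Use a single bin if $M_1<\ell$. A full bin has no good element for a given $m_2$ with probability at most $2^{-\ell}$. So for some splitting, every bin has a good element for every kept $m_2$.

Let the bins be the new messages of user 1. The CF tells encoder 1 the position of a good element and then acts as in the old code. This is allowed, because $\ell K_1(n')\le K_1(n)$ for large $n$ and $K_2(n')\le K_2(n)$. Hence $(1-\tau)\mathscr C_{\rm avg}\subseteq\mathscr C_{\max}$. Let $\tau\to0$. ∎

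### F. Theorem 4 (An open set of channels)

Take inputs in $\{\pm1\}$. For independent inputs with means $p,q$, let $F(p,q)=I_1+I_3$. Put $\tilde x_1=x_1-p$ and $\tilde x_2=x_2-q$, and expand the single-letter term of $D_s$ as
$$d_s=I_s+a_s\tilde x_1+a_s'\tilde x_2+\kappa_s\tilde x_1\tilde x_2 .$$
Consider the following conditions.

1. $W$ has positive entries, and its four rows are linearly independent.
2. $F$ has a unique maximizer $(p,q)$ on $[-1,1]^2$, and it is interior.
3. At this maximizer, $\kappa_1\kappa_3<0$.

We first show that they hold on an open set. We then show that they exclude the point $R^*=(I_1,I_3-I_1)\in\mathscr C_0$, evaluated at the maximizer, from every $\mathscr C_{\max}(K_1,K_2)$.

**The open set.** Let $W_0$ be two parallel binary symmetric channels with crossover probability $1/4$. Its rows are independent, and its $\kappa_1,\kappa_3$ vanish identically. Its function $F$ has negative definite Hessian on the closed square and is maximized at the origin.

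Let $W'$ output a fair bit on input $(-1,+1)$ and output $0$ otherwise. At $p=q=0$ we have $\kappa_s=\frac14\sum_xx_1x_2d_s(x)$, which for $W'$ gives
$$\kappa_1=\tfrac18\log\tfrac43>0,\qquad\kappa_3=\tfrac18\log\tfrac47<0.$$
Perturb $W'$ to have positive entries while keeping these signs.

Let $W$ use $W'$ with small probability and $W_0$ otherwise, on disjoint output alphabets. Then $F$ and $d_s$ are the corresponding mixtures. So $F$ still has negative definite Hessian, its maximizer is near the origin, and conditions 1–3 hold. All these properties persist under small perturbations of $W$.

**Setup.** Assume conditions 1–3. Differentiation gives $\partial_pI_s=a_s$ and $\partial_qI_s=a_s'$. Hence $a_3=-a_1$ and $a_3'=-a_1'$ at the maximizer.

Suppose $R^*\in\mathscr C_{\max}(K_1,K_2)$, and take codes with rates tending to $R^*$ and maximal error tending to zero. At a polynomial cost in the numbers of messages, we may assume that the composition of each user's codeword depends only on the option. For option $j$, with centered codewords $\tilde x_1^j,\tilde x_2^j$, we then have
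$$\frac{D_1}n=I_1+\tau_j+\kappa_1\zeta_j,\qquad\frac{D_3}n=I_3-\tau_j+\kappa_3\zeta_j,\qquad\zeta_j=\frac{\langle\tilde x_1^j,\tilde x_2^j\rangle}n.\tag{15}$$
Here $\tau_j$ is the time average of $a_1\tilde x^j_1+a_1'\tilde x^j_2$ and does not depend on the messages. Pass to a subsequence on which every $\tau_j$ converges. Let $S_j$ be the set of pairs using option $j$, and put $\alpha=1-p^2$ and $\alpha'=1-q^2$.

**Step 1: frequently used codewords are isotropic.** *For each $\rho>0$ there is $\epsilon>0$ with the following property for large $n$. If a law on $S_j$ has divergence at most $\epsilon n$ from the uniform law on all pairs, then $|\tau_j|\le\rho$, and under this law $\tilde x_1^j$ and $\tilde x_2^j$ are $(\alpha,\rho)$- and $(\alpha',\rho)$-isotropic.*

Write $\xi$ for any bound that tends to zero, uniformly over these laws, as $n\to\infty$ and then $\epsilon\to0$. Lemma 6 gives $I_1^U+I_3^U\ge F(p,q)-\xi$ and $I(X_1;X_2|U)\le\xi$. By compactness and condition 2, the time-averaged input law is within $\xi$ of the product law with means $p,q$. Thus $|\tau_j|\le\xi$ and $\mathbb ED_3\le n(I_3+\xi)$. Lemma 6 then gives
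$$D(P_{Y^n}\|Q_3)=\mathbb ED_3-I(m_1,m_2;Y^n)\le\xi n.$$

By condition 1, some function $\Phi$ satisfies $\mathbb E[\Phi(Y)|x_1,x_2]=\tilde x_1$. Put $u_t=\Phi(Y_t)$. Under $Q_3$ these variables are independent and centered. So by (3), $\mathbb Euu^T$ is within $\xi n$ of a diagonal matrix in nuclear norm, and $\sum_t|\mathbb Eu_t|\le\xi n$. Taking the diagonal of a matrix does not increase its nuclear norm. Hence the off-diagonal part of $\mathbb Euu^T$ has norm at most $2\xi n$.

By memorylessness, $\mathbb E\tilde x_1^j(\tilde x_1^j)^T$ has the same off-diagonal part. Its diagonal entries are $\alpha-2p\,\mathbb Eu_t$, because $\tilde x_1^2=\alpha-2p\tilde x_1$. This proves the claim for user 1, and user 2 is identical.

**Step 2: replacing rarely used codewords.** Fix $\theta>0$. Call $m_1$ *$j$-rare* if fewer than $e^{-n\theta}M_2$ pairs of $S_j$ contain it. Let $\Omega_1$ consist of a uniform message and an independent spare string of i.i.d. signs with mean $p$, and call this law $P_1$. Let $x^j$ be $\tilde x_1^j$, replaced by the centered spare string when $m_1$ is $j$-rare. Define $\Omega_2$, $P_2$, and $y^j$ likewise.

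*For each $\rho>0$ and all sufficiently small $\epsilon_0>0$, the following holds for $\theta\le\epsilon_0$ and large $n$. Each $x^j$ is $(\alpha,\rho)$-isotropic under every $\nu$ with $D(\nu\|P_1)\le\epsilon_0n$, and likewise each $y^j$.*

Split $\nu$ according to whether $m_1$ is $j$-rare. A part of weight at most $\sqrt{\epsilon_0}$ contributes at most $5\sqrt{\epsilon_0}\,n$ to the nuclear norm. A part of larger weight has, after normalization, divergence at most $2\sqrt{\epsilon_0}\,n$ from $P_1$.

For the rare part, apply (3) to the spare string. For the other part, choose $m_2$ uniformly subject to $(m_1,m_2)\in S_j$. The resulting law on $S_j$ has divergence at most $(2\sqrt{\epsilon_0}+\theta)n$, so Step 1 applies. This proves the claim.

**Step 3: many pairs are correlated under every option.** For small $\theta$, Lemma 5 applies with $z_0=0$. It gives $\mu$ with $\mu(E)\ge1/2$, where
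$$E=\{|z_j|\ge\gamma\theta\text{ for all }j\},$$
and with $D(\mu\|P)\le8K\theta n$. Here $\gamma$ does not depend on $\theta$.

Now let $\xi$ denote bounds that vanish as $n\to\infty$ and then $\theta\to0$. Condition on the $\Omega_2$-coordinate. With $\mu$-probability at least $1-8K\sqrt\theta$, the conditional law on $\Omega_1$ has divergence at most $\sqrt\theta\,n$ from $P_1$. By Step 2 and (11), the conditional mean of $x^j$ then has squared norm at most $\xi n$. Hence $|\mathbb E_\mu z_j|\le\xi$, and in the same way $|\mathbb E_Pz_j|\le\xi$.

The divergence bound of Lemma 5 therefore improves to $D(\mu\|P)\le\xi\theta n$. By (2),
$$P(E)\ge e^{-\xi\theta n}.\tag{16}$$

**Step 4: few such pairs can be decoded.** Classify the outcomes in $E$ by the option $j$ actually used.

At most a fraction $2Ke^{-n\theta}$ of all pairs use an option for which one of their messages is rare. If $\lim\tau_j\ne0$, then Step 1, applied to the uniform law on $S_j$, shows that $S_j$ has density below $e^{-n\theta}$ for small $\theta$ and large $n$.

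In all remaining cases, $\tau_j\to0$ and $|\zeta_j|=|z_j|\ge\gamma\theta$. Put $\kappa=\min\{|\kappa_1|,|\kappa_3|\}$. By (15) and condition 3,
$$D_s\le n\big(I_s-\kappa\gamma\theta+o(1)\big)\quad\text{for }s=1\text{ or }s=3.$$
By (1) and the maximal-error assumption, the decoding set of such a pair has $Q_s$-measure at least $e^{-n(I_s-\kappa\gamma\theta+o(1))}$.

Decoding sets are disjoint. The measure $Q_3$ is the same for all pairs, and $Q_1$ depends only on $m_2$ and the option. Since $R_1^*=I_1$ and $R_3^*=I_3$, these pairs form a fraction at most $e^{-n(\kappa\gamma\theta-o(1))}$.

Altogether,
$$P(E)\le e^{-n(\theta\min\{1,\kappa\gamma\}-o(1))}.$$
For small $\theta$, this contradicts (16). ∎

## V. Conclusion

For a CF that knows both messages, an unbounded number of output bits is necessary and sufficient to make the maximal- and average-error regions equal for every finite MAC. Over one link, the worst-case gap with $b$ bits has order exactly $2^{-b}$. On an open set of channels, no bounded number of bits attains the whole region.

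We have not found the exact order for two links. With $b$ bits divided in the best way, the worst-case gap lies between constant multiples of $4^{-b}$ and $2^{-b}$. Which exponent is correct remains open.
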